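\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\def\co{\mathcal O}
\def\cg{\mathcal G}
\def\cb{\mathcal B}
\def\ce{\mathcal E}
\def\cl{\mathcal L}
\def\ZZ{\mathbb Z}
\def\Aone{\mathbb A^1}
\def\Gm{\mathbb G_m}
\def\fm{\mathfrak m}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Local models and degenerations of the diagonal]{Local models of Shimura varieties and degenerations of the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Shimura variety, local model, flag variety, Frobenius splitting}
\subjclass[2020]{14G35, 14M15, 13A35}

\begin{abstract}
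We give a short proof of He's theorem that unramified local models, with level contained in a hyperspecial subgroup, are normal and Cohen-Macaulay. It uses neither the coherence theorem nor the singularities of Schubert varieties.
\end{abstract}

\maketitle

\section*{Introduction}

At a prime of parahoric level, the singularities of an integral model of a Shimura variety are studied through a projective scheme called the local model; see \cite{PRS}. Pappas and Zhu \cite{PZ} attach such a scheme $M_{\cg,\mu}$ to a tamely ramified reductive group $G$, a parahoric subgroup $K$ and a conjugacy class $\{\mu\}$ of minuscule coweights. He \cite[Theorem 1.2]{He} proved that $M_{\cg,\mu}$ is normal and Cohen-Macaulay when $G$ is unramified, $K$ lies in a hyperspecial subgroup and the residue characteristic $p$ does not divide $|\pi_1(G_{der})|$. In this paper we deduce his theorem directly from the definition of $M_{\cg,\mu}$. The statement is Theorem \ref{main}.

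Three methods of proof are in the literature. He relates the special fiber to the closure of a parabolic subgroup in the wonderful compactification, which is Cohen-Macaulay by a theorem of Brion and Polo \cite{BP}. Haines and Richarz \cite{HR} use, for $p>2$, Zhu's Frobenius splitting of global Schubert varieties \cite{Z}; this method is extended in \cite{FHLR}. He and Yu \cite{HY} and He, Schremmer and Yu \cite{HSY} prove that the admissible set is dual shellable, as proposed by G\"ortz \cite{G}. The last two methods reach many cases that we do not treat, such as ramified groups and non-minuscule coweights. But all three need to know beforehand that the special fiber is a reduced union of affine Schubert varieties. In \cite{PZ}, this is deduced from the normality of affine Schubert varieties and Zhu's coherence theorem \cite{Z}.

The proof below needs none of these results, and it establishes the reducedness of the special fiber along the way. Apart from standard facts on reductive groups and commutative algebra, its only input is the Frobenius splitting of ordinary Bott-Samelson varieties.

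Here is the argument. Suppose that $G$ comes from a Chevalley group $H$, and that $K$ consists of the integral points whose reduction lies in a parabolic subgroup $Q$. The generic fiber of $M_{\cg,\mu}$ is the flag variety determined by $\mu$. We work instead with the flag variety $X=H/Q$ determined by the \emph{level}, and let $\mu$ act on it. Let $Y_\co\subset X\times X$ be the closure, over the valuation ring $\co$, of the graph of $\mu(\pi)$, where $\pi$ is a suitable uniformizer. Unwinding the definition of the local model gives smooth surjective morphisms
\[\xymatrix{& \tilde M \ar[ld] \ar[rd] & \\ M_{\cg,\mu} & & Y_\co.}\]
So it is enough to show that the special fiber of $Y_\co$ is reduced and Cohen-Macaulay.

In equal characteristic, we take a splitting of $X\times X$ compatible with the diagonal and move it by $(\mu(t),1)$. For a suitable splitting, a weight estimate shows that no pole appears at $t=0$, and both properties follow. To pass to mixed characteristic, we observe that every smooth point of the special fiber just studied also lies on the special fiber of $Y_\co$. The two special fibers have the same Hilbert polynomial, so they coincide.

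Several ingredients are borrowed. Over a field, degenerations of the diagonal of a flag variety were studied by Brion and Polo \cite[\S 7]{BP}, Brion \cite{B}, and Brion and Lakshmibai \cite{BL}. Reducedness and Cohen-Macaulayness of their fibers go back to \cite{BP}, where the wonderful compactification is used; we give a direct argument. For $GL_n$, the scheme $Y_\co$ is a Mustafin degeneration \cite{Ha}. The splitting we start from is that of Mehta and Ramanathan \cite{MR1}, \cite{MR2}. The local cohomology argument in Proposition \ref{cm} is that of Blickle and Schwede \cite[Ex.~5.4]{BS}, which Haines and Richarz \cite{HR} applied to local models. Recording the level by a flag goes back to Gaitsgory \cite{Ga}, and Hilbert polynomials are used to identify special fibers in \cite{BL} and \cite{PZ}. What we add is the diagram above, the extension of the splitting across $t=0$, and the elementary passage to mixed characteristic.

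\section{Local models}

\subsection{}\label{def} We recall the construction in \cite[\S\S 3, 5, 6]{PZ}.

Let $F$ be a discretely valued field as in \cite{PZ}, with valuation ring $\co$, uniformizer $\varpi$ and perfect residue field $k$ of characteristic $p>0$. Let $G$ be a tamely ramified connected reductive $F$-group and $K\subset G(F)$ a parahoric subgroup. Pappas and Zhu construct a smooth affine group scheme $\cg$ over $\co[u]$ that specializes at $u=\varpi$ to the parahoric group scheme of $K$.

Put $z=u-\varpi$. For an $\co$-algebra $R$, let $Gr_\cg(R)$ be the set of isomorphism classes of pairs $(\ce,\beta)$, where $\ce$ is a $\cg$-torsor on $\Spec R[u]$ and $\beta$ is an isomorphism from $\ce$ to the trivial torsor over $\Spec R[u,z^{-1}]$. Then $Gr_\cg$ is an ind-proper ind-scheme over $\co$. Its generic fiber is the affine Grassmannian of $G$ with loop parameter $z$.

Let $\{\mu\}$ be a geometric conjugacy class of coweights of $G$, with field of definition $E$. As in \cite{He}, local models are formed with $\mu$ \emph{minuscule}, that is, $|\langle\alpha,\mu\rangle|\leq 1$ for all roots $\alpha$. The orbit of $\mu(z)$ under the positive loop group is then a single $G$-orbit. It descends to a smooth projective $E$-variety $X_\mu$. The \emph{local model} $M_{\cg,\mu}$ is the reduced closure of $X_\mu$ in $Gr_\cg\otimes_\co\co_E$. It is flat and projective over $\co_E$, and its formation commutes with unramified base change.

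\subsection{}\label{dil} Suppose that $G$ is split and that $K$ lies in a hyperspecial subgroup. Write this subgroup as $H(\co)$, with $H$ a split reductive group over $\ZZ$. After conjugation, $K$ is the inverse image of $Q(k)$ for a standard parabolic subgroup $Q$ of $H$. In this case $\cg$ is constructed in \cite[\S 3]{PZ} as the dilatation of $H\otimes\co[u]$ along $Q$ at $u=0$. This means that
\begin{equation}\label{points}
\cg(A)=\{h\in H(A);\ h \bmod u\in Q(A/uA)\}
\end{equation}
for every $\co[u]$-algebra $A$ in which $u$ is not a zero divisor.

\subsection{} We shall prove the following result.

\begin{thm}\label{main}
Assume that $G$ is split by an unramified extension of $F$ and that $K$ lies in a hyperspecial subgroup of $G(F)$. Then $M_{\cg,\mu}$ is normal and Cohen-Macaulay, and its special fiber is geometrically reduced.
\end{thm}

The proof works for every $p$. In particular, it does not use the hypothesis $p\nmid|\pi_1(G_{der})|$ of \cite{He}; for earlier results without that hypothesis, see \cite[Remark 2.2]{HR}.

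\section{The graph of a coweight}

\subsection{}\label{setup} Let $H$ be a split reductive group over $\ZZ$. Fix a split maximal torus, a Borel subgroup and a parabolic subgroup $T\subset B\subset Q$, and call the roots of $B$ positive. Put $\cb=H/B$ and $X=H/Q$, and let $d$ be the relative dimension of $X$. Let $\mu$ be a dominant coweight of $T$. It need not be minuscule until Section 4.

In this section we work over an algebraic closure $\bar k$ of $k$. Let $Y$ be the reduced closure in $X\times X\times\Aone$ of
$$\{(\mu(t)x,x,t);\ x\in X,\ t\in\Gm\}.$$
It is a variety of dimension $d+1$, flat over $\Aone$. Let $Y_0\subset X\times X$ be its scheme-theoretic fiber at $t=0$.

\subsection{}\label{frob} Let $Z$ be a variety. An additive map $\psi:\co_Z\to\co_Z$ is \emph{$p^{-1}$-linear} if $\psi(f^ph)=f\psi(h)$. Such a map is a \emph{splitting} if $\psi(1)=1$. It is \emph{compatible} with a closed subvariety $C$ if it preserves the ideal sheaf of $C$, and it then induces a $p^{-1}$-linear map on $C$. We use the following standard facts \cite[\S\S 1.1, 1.3]{BK}.

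(a) Let $q:Z\to Z'$ be proper with $q_*\co_Z=\co_{Z'}$. Then $q_*\psi$ is a $p^{-1}$-linear map on $Z'$. If $\psi$ is compatible with $C$, then $q_*\psi$ is compatible with $q(C)$.

(b) If $Z$ is smooth, then $p^{-1}$-linear maps correspond to sections of $\omega_Z^{1-p}$, and this correspondence commutes with isomorphisms of varieties. In local coordinates, $s\,(dx_1\wedge\cdots\wedge dx_n)^{1-p}$ corresponds to $h\mapsto\Tr(sh)$. Here $\Tr$ is the $p^{-1}$-linear map that sends $(x_1\cdots x_n)^{p-1}$ to $1$ and kills the other monomials with all exponents less than $p$.

(c) If $Z$ is smooth and $\psi$ is compatible with a prime divisor, then the corresponding section vanishes to order at least $p-1$ along it.

To deduce (c) from (b), write the divisor as $x_1=0$ near a general point, and $s=\varepsilon x_1^r$ with $\varepsilon$ a unit. If $r<p-1$, then $\psi$ sends the element $\varepsilon^{-1}x_1^{-r}(x_1\cdots x_n)^{p-1}$ of the ideal $(x_1)$ to $1$.

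Now let $P_1,\dots,P_m$ be any sequence of minimal parabolic subgroups properly containing $B$, with repetitions allowed. Its Bott-Samelson variety is $Z=P_1\times^B\cdots\times^BP_m/B$. For $J\subset\{1,\dots,m\}$, let $Z_J$ be the subvariety of points $[h_1,\dots,h_m]$ with $h_i\in B$ for $i\notin J$. The following is due to Mehta and Ramanathan; see \cite[Theorem 2.2.3]{BK}.

\begin{thm}\label{mr}
The variety $Z$ has a splitting compatible with all the $Z_J$.
\end{thm}

\subsection{} We let $T$ act on $\cb\times\cb$, and hence on the sections of $\omega^{1-p}_{\cb\times\cb}$, through the first factor.

\begin{lem}\label{weights}
There is a splitting $\sigma$ of $\cb\times\cb$, compatible with the diagonal, whose decomposition $\sigma=\sum_\chi\sigma_\chi$ into $T$-weight vectors involves only weights $\chi$ that are nonnegative combinations of positive roots.
\end{lem}

\begin{proof}
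The statement depends only on the adjoint group, so we may take $H$ semisimple and simply connected. Choose a reduced word for the longest element of the Weyl group, of length $n$. Let $Z$ be the Bott-Samelson variety of this word written twice. The morphism
$$q:Z\to H\times^B\cb\cong\cb\times\cb,\quad [h_1,\dots,h_{2n}]\mapsto(h_1\cdots h_nB,\ h_1\cdots h_{2n}B)$$
is proper and birational with smooth target, so $q_*\co_Z=\co_{\cb\times\cb}$. Let $\sigma$ be the direct image of the splitting in Theorem \ref{mr}.

The image of $Z_{\{1,\dots,n\}}$ is the diagonal. Each Schubert divisor $D\subset\cb$ is given by a subword $J\subset\{1,\dots,n\}$, and the image of $Z_{J\cup\{n+1,\dots,2n\}}$ is $D\times\cb$. By \S\ref{frob} (a), $\sigma$ is compatible with all these subvarieties.

Let $\rho$ be half the sum of the positive roots, and let $\cl$ be the line bundle on $\cb$ with $\cl^2=\omega_\cb^{-1}$. A $B$-eigenvector $f\in H^0(\cb,\cl)$ has weight $\rho$, and its divisor is the sum of the Schubert divisors. By \S\ref{frob} (c),
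$$\sigma\in\bigl(f^{p-1}\cdot H^0(\cb,\cl^{p-1})\bigr)\otimes H^0(\cb,\omega_\cb^{1-p}).$$
The weight of $f^{p-1}$ is $(p-1)\rho$, and the lowest weight of $H^0(\cb,\cl^{p-1})$ is $-(p-1)\rho$. The lemma follows.
\end{proof}

\begin{prop}\label{split}
There is a $p^{-1}$-linear map $\psi$ on $Y$ with $\psi(t^{p-1})=1$.
\end{prop}

\begin{proof}
First let $X=\cb$. On $\cb\times\cb\times\Gm$, the section $\sigma\otimes(dt)^{1-p}$ corresponds to the map $ht^i\mapsto\sigma(h)\Tr(t^i)$, for $h$ a local function on $\cb\times\cb$. This map sends $t^{p-1}$ to $1$ and is compatible with $\Delta\times\Gm$, where $\Delta$ is the diagonal.

Transport it by the automorphism $(x,x',t)\mapsto(\mu(t)x,x',t)$. The resulting map $\psi$ sends $t^{p-1}$ to $1$, is compatible with $Y\setminus Y_0$, and corresponds to the section
$$\sum_\chi t^{\langle\chi,\mu\rangle}\,\sigma_\chi\otimes(dt)^{1-p}.$$
As $\mu$ is dominant, all the exponents are nonnegative by Lemma \ref{weights}. So $\psi$ extends to $\cb\times\cb\times\Aone$. If a local function $h$ vanishes on $Y$, then $\psi(h)$ vanishes on the dense subset $Y\setminus Y_0$, hence on $Y$. Thus $\psi$ is compatible with $Y$.

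For general $X$, apply \S\ref{frob} (a) to $\cb\times\cb\times\Aone\to X\times X\times\Aone$. This morphism maps the variety $Y$ for $\cb$ onto the variety $Y$ for $X$.
\end{proof}

\begin{rmk}
For $\cb=\mathbb P^1$ and $\mu(t)x=tx$, one can take $\sigma$ to be the $(p-1)$-th power of $(x-x')x'\,\partial_x\wedge\partial_{x'}$. Then $\psi$ is the $(p-1)$-th power of $(x-tx')x'\,\partial_x\wedge\partial_{x'}\wedge\partial_t$.
\end{rmk}

\subsection{} The map $\psi$ controls the singularities of $Y_0$.

\begin{prop}\label{cm}
The scheme $Y_0$ is reduced and Cohen-Macaulay.
\end{prop}

\begin{proof}
Let $(A,\fm)$ be the local ring of $Y$ at a closed point of $Y_0$. If $f^p=th$ in $A$, then $f=\psi(t^{p-1}f^p)=\psi(t^ph)=t\psi(h)$. So $A/tA$ is reduced.

Let $A'$ be the local ring of $X\times X\times\Aone$ at the same point. It is regular of dimension $2d+1$. Since $Y\setminus Y_0$ is smooth of codimension $d$, the finitely generated module $\Ext^j_{A'}(A,A')$ is killed by a power of $t$ for $j>d$. By local duality, $H^i_\fm(A)$ is the Matlis dual of $\Ext^{2d+1-i}_{A'}(A,A')$. So it is killed by a power of $t$ for $i\leq d$.

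Write $\Fr$ for the Frobenius map. The $A$-linear map $A\to\Fr_*A$, $f\mapsto t^{p-1}f^p$, has the left inverse $\psi$. Hence its $e$-th iterate
$$A\to\Fr^e_*A,\qquad f\mapsto t^{p^e-1}f^{p^e}$$
is a split injection, and induces an injection $H^i_\fm(A)\to\Fr^e_*H^i_\fm(A)$. This injection is $\Fr^e$ followed by multiplication by $t^{p^e-1}$ on $H^i_\fm(A)$, so it is zero for $i\leq d$ and $e$ large. Therefore $H^i_\fm(A)=0$ for $i<d+1=\dim A$. Thus $A$ is Cohen-Macaulay, and so is $A/tA$.
\end{proof}

\section{Comparison of special fibers}

\subsection{} We keep the notation of \S\ref{setup}. In this section $\co$ is any complete discrete valuation ring with residue field $\bar k$, and $F$ is its fraction field. Fix a uniformizer $\pi$ and put $g=\mu(\pi)\in H(F)$. Let $Y_\co$ be the scheme-theoretic closure in $(X\times X)_\co$ of the graph
$$\{(gx,x);\ x\in X_F\}.$$
It is flat and projective over $\co$. For $\co=\bar k[[t]]$ and $\pi=t$ it is a base change of $Y$, so its special fiber is $Y_0$. We will show that the special fiber is always $Y_0$.

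Let $L$ be the centralizer of $\mu$ in $H$. Let $U^+$ and $U^-$ be the products of the root subgroups with $\langle\alpha,\mu\rangle>0$ and $\langle\alpha,\mu\rangle<0$, respectively, and put $P^\pm=U^\pm L$. The group
$$S=\{(n^-l,\,n^+l);\ n^\pm\in U^\pm(\bar k),\ l\in L(\bar k)\}$$
acts on $(X\times X)_{\bar k}$. Let $X^T$ be the finite set of $T$-fixed points $wQ$ of $X$, with $w$ in the Weyl group. These points are defined over $\ZZ$.

\begin{lem}\label{stable}
The scheme $Y_\co\otimes\bar k$ is stable under $S$ and contains $(v,v)$ for all $v\in X^T$. In particular, this holds for $Y_0$.
\end{lem}

\begin{proof}
As $gv=v$, the point $(v,v)$ is an $\co$-point of $Y_\co$. Given an element of $S$, lift $n^\pm$ and $l$ to $\co$-points of the smooth groups $U^\pm$ and $L$. Then $gn^+g^{-1}$ and $g^{-1}n^-g$ lie in $H(\co)$ and reduce to $1$. Put
$$\gamma=n^+(g^{-1}n^-g)\,l,\qquad\text{so that}\qquad g\gamma g^{-1}=(gn^+g^{-1})\,n^-l.$$
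The pair $(g\gamma g^{-1},\gamma)\in H(\co)\times H(\co)$ preserves the graph of $g$, hence $Y_\co$. Its reduction is $(n^-l,n^+l)$.
\end{proof}

\subsection{} We use the following fact \cite{I}: if a torus acts on a smooth variety, then the fixed locus is smooth, and its tangent space at a point is the space of invariant tangent vectors.

\begin{lem}\label{smooth}
Every smooth closed point of $Y_0$ lies in $S\cdot(v,v)$ for some $v\in X^T$.
\end{lem}

\begin{proof}
We first show that every $S$-orbit in $(X\times X)(\bar k)$ meets $X^T\times X^T$. By the Bruhat decomposition, $X=P^-X^T=P^+X^T$. So the orbit contains a point $(v,lv')$ with $v,v'\in X^T$ and $l\in L$. The stabilizers of $v$ and $v'$ in $L$ contain Borel subgroups of $L$ that contain $T$. By the Bruhat decomposition of $L$, we can write $l=bmb'$, where $b,m,b'\in L$, $bv=v$, $b'v'=v'$ and $m$ normalizes $T$. Then $(v,lv')=(b,b)\cdot(v,mv')$, and $mv'\in X^T$.

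The smooth locus of $Y_0$ is $S$-stable by Lemma \ref{stable}. So we may assume that the given point is $y=(v,v')\in X^T\times X^T$, and it suffices to show that $v=v'$.

Let $T$ act on $Y$ diagonally on $X\times X$ and trivially on $\Aone$. The flat morphism $t:Y\to\Aone$ is smooth at $y$. Hence $Y$ is smooth at $y$, and $dt$ is a nonzero $T$-invariant linear form on its tangent space. That space therefore contains a nonzero invariant vector, so $y$ is not an isolated fixed point of $Y$. But the fixed locus of $X\times X\times\Aone$ is $X^T\times X^T\times\Aone$, a finite disjoint union of lines. Thus $Y$ contains the whole line $\{(v,v')\}\times\Aone$. The fiber of $Y$ at $t=1$ is the diagonal, so $v=v'$.
\end{proof}

\begin{prop}\label{equal}
We have $Y_\co\otimes\bar k=Y_0$ as closed subschemes of $(X\times X)_{\bar k}$.
\end{prop}

\begin{proof}
By Lemmas \ref{stable} and \ref{smooth}, the smooth closed points of $Y_0$ lie on $Y_\co\otimes\bar k$. Since $Y_0$ is reduced, these points are dense, and $Y_0$ is a closed subscheme of $Y_\co\otimes\bar k$.

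The ample line bundle $\omega_X^{-1}\boxtimes\omega_X^{-1}$ restricts to $\omega_X^{-2}$ on the graph of any automorphism of $X$. By flatness of $Y$ and $Y_\co$, both subschemes have the Hilbert polynomial $n\mapsto\chi(X,\omega_X^{-2n})$. This polynomial is the same over every field, as $X$ is smooth and projective over $\ZZ$. So the ideal sheaf of $Y_0$ in $Y_\co\otimes\bar k$ has Hilbert polynomial zero, and it vanishes.
\end{proof}

\section{Proof of the main theorem}

\subsection{} It suffices to show that the geometric special fiber of $M=M_{\cg,\mu}$ is reduced and Cohen-Macaulay. Indeed, $M$ is then flat over $\co_E$ with Cohen-Macaulay fibers, so it is Cohen-Macaulay. Its generic fiber is smooth, and at a generic point of the special fiber the maximal ideal is generated by a uniformizer of $\co_E$. So $M$ is regular in codimension one, and is normal by Serre's criterion.

We may therefore replace $\co$ by the completion of its strict henselization. Then the residue field is $\bar k$, $E=F$, and we are in the situation of \S\ref{dil}. Choose $\mu$ dominant, and form $Y_\co$ with $X=H/Q$ and $\pi=-\varpi$. Thus $g=\mu(-\varpi)$ is the value of $\mu(z)$ at $u=0$. From now on all schemes are over $\co$.

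\begin{prop}\label{corr}
There are an $\co$-scheme $\tilde M$ and smooth surjective morphisms $\tilde M\to M$ and $\tilde M\to Y_\co$.
\end{prop}

\begin{proof}
Define $Gr_H$ as in \S\ref{def}, with the constant group $H$ in place of $\cg$. Let $N$ be the functor of triples $(\ce,\beta,\xi)$, where $(\ce,\beta)$ is a point of $Gr_H$ and $\xi$ is a reduction of $\ce|_{u=0}$ to $Q$, that is, a section of $(\ce|_{u=0})/Q$. The homomorphism $\cg\to H$ factors through $Q$ at $u=0$. So extension of the structure group defines a morphism $\iota:Gr_\cg\to N$. Let $o\in X$ be the base point. We note two properties of $\iota$.

(a) \emph{$\iota$ is a monomorphism.}

It is enough to see that, over any open subscheme of $\Spec R[u]$, the functor from $\cg$-torsors to $H$-torsors with a reduction to $Q$ at $u=0$ is fully faithful. This can be checked \'etale locally, hence for trivial torsors. There it is the formula \eqref{points}, which applies because $u$ is not a zero divisor in an \'etale $R[u]$-algebra.

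(b) \emph{We have $Gr_{\cg,F}=Gr_{H,F}$, and $\iota_F$ is the section of $N_F\to Gr_{H,F}$ defined by $\beta(\xi)=o$.}

Over $F$, the loci $u=0$ and $z=0$ are disjoint. So $\cg=H$ near $z=0$, which gives the identification of the generic fiber recalled in \S\ref{def}. Moreover $\beta$ trivializes the $\cg$-torsor along $u=0$, so it carries $\xi$ to the standard reduction $o$.

Now consider the morphism $H\to Gr_H$ that sends $h$ to the trivial torsor with $\beta=h\mu(z)$. An element $h\in H(R)$ fixes the point $\mu(z)$ if and only if $\mu(z)^{-1}h\mu(z)\in H(R[z])$. By the description of parabolic subgroups by limits, this says that $h\in P^-(R)$. We obtain a proper monomorphism, hence a closed immersion, $H/P^-\to Gr_H$. Because $\mu$ is minuscule, its generic fiber is $X_\mu$.

Let $N_\mu\subset N$ be the inverse image of $H/P^-$. Its pullback along the Zariski locally trivial fibration $H\to H/P^-$ is $H\times X$. In particular, $N_\mu$ is a proper $\co$-scheme. Since $M$ is flat and its generic fiber maps into the closed subscheme $H/P^-$ of $Gr_H$, the morphism $\iota$ maps $M$ into $N_\mu$. By (a) and the properness of $M$, it identifies $M$ with a closed subscheme of $N_\mu$.

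We now have two smooth surjective morphisms
\[\xymatrix{N_\mu & H\times X \ar[l]_-{f_1} \ar[r]^-{f_2} & X\times X,}\]
where $f_1$ is the base change of $H\to H/P^-$ and $f_2(h,\xi)=(h^{-1}o,\xi)$. By (b), the generic fiber of $f_1^{-1}(M)$ is defined by the equation $hg\xi=o$. The generic fiber of $f_2^{-1}(Y_\co)$ is defined by the equivalent equation $h^{-1}o=g\xi$. Two $\co$-flat closed subschemes of $H\times X$ with the same generic fiber are equal. So we may take $\tilde M=f_1^{-1}(M)=f_2^{-1}(Y_\co)$.
\end{proof}

\subsection{} By Propositions \ref{cm} and \ref{equal}, $Y_\co\otimes\bar k$ is reduced and Cohen-Macaulay. Both properties ascend and descend along smooth surjective morphisms. By Proposition \ref{corr}, they hold for $M\otimes\bar k$. Theorem \ref{main} is proved. \qed

\end{document}
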